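\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,mathrsfs}

\newtheorem{theo}{Theorem}[subsection]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\newtheorem*{theoA}{Theorem A}
\theoremstyle{remark}
\newtheorem{rema}[theo]{Remark}

\newcommand{\Qp}{\mathbf{Q}_p}
\newcommand{\Zp}{\mathbf{Z}_p}
\newcommand{\Fp}{\mathbf{F}_p}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\Fpbar}{\overline{\mathbf{F}}_p}
\newcommand{\Qpbar}{\overline{\mathbf{Q}}_p}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\G}{\mathrm{G}}
\newcommand{\B}{\mathrm{B}}
\newcommand{\gal}{\mathcal{G}}
\newcommand{\hal}{\mathcal{H}}
\newcommand{\inert}{\mathcal{I}}
\newcommand{\et}{\widetilde{\mathbf{E}}}
\newcommand{\D}{\mathrm{D}}
\newcommand{\Dt}{\widetilde{\mathrm{D}}}
\newcommand{\Ds}{\mathrm{D}^{\sharp}}
\newcommand{\Vbar}{\overline{V}}
\newcommand{\Pibar}{\overline{\Pi}}
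\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\newcommand{\Ind}{\operatorname{Ind}_{\B}^{\G}}
\newcommand{\smat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\title[Reduction modulo $p$ and valuations]
{Reduction modulo $p$ of representations of $\mathrm{GL}_2(\mathbf{Q}_p)$
and valuations on $(\varphi,\Gamma)$-modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Berger's theorem, conjectured by Breuil, that the
$p$-adic Langlands correspondence for $\mathrm{GL}_2(\Qp)$ commutes with
reduction modulo $p$. The reduction of $\Pi(V)$ is written as a perfected
$(\phi,\Gamma)$-module modulo its elements of positive valuation. The Galois
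representation matching a supersingular constituent is then read from the
leading term of a single vector.
\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section*{Introduction}

The $p$-adic Langlands correspondence attaches a unitary Banach representation
$\Pi(V)$ of $\mathrm{GL}_2(\Qp)$ to an irreducible $p$-adic Galois
representation $V$ of dimension $2$. Breuil, who constructed its first cases,
also wrote down a correspondence in characteristic $p$ and predicted that
reduction modulo $p$ carries one to the other \cite{Br1,Br2}. Berger proved this
for trianguline $V$ in \cite{Be1}. We give a simpler proof of his theorem,
valid for every prime $p$.

Here is the notation needed for the statement. Let $L$ be a finite extension of
$\Qp$, with integers $\OO$, uniformizer $\varpi$ and residue field
$k\supset\mathbf{F}_{p^2}$. Let $\gal=\mathrm{Gal}(\Qpbar/\Qp)$, let $\inert$ be
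its inertia subgroup, $\eps$ the cyclotomic character, $\omega$ the reduction of
$\eps$, and $\omega_2$ a fundamental character of level $2$. Characters of $\gal$
are viewed as characters of $\Qp^\times$, with $p$ corresponding to a geometric
Frobenius, and $\mu_\lambda$ is the unramified character with
$\mu_\lambda(p)=\lambda$. Let $\G=\mathrm{GL}_2(\Qp)$, let $\B$ be its upper
triangular subgroup, and let $\chi_1\otimes\chi_2$ be the character
$\smat ab0d\mapsto\chi_1(a)\chi_2(d)$ of $\B$. We write $\Vbar$ and $\Pibar(V)$
for the semisimplified reductions of stable lattices in $V$ and $\Pi(V)$;
lattices in a Banach space are open and bounded. The sign $\sim$ means that two
representations of $\G$ have the same semisimplification.

For $0\leq r\leq p-1$ and a smooth character $\chi:\Qp^\times\to k^\times$, set
\[
\rho(r,\chi)=\ind(\omega_2^{r+1})\otimes\chi,\qquad
\pi(r,\lambda,\chi)=
\frac{\ind_{\mathrm{GL}_2(\Zp)\Qp^\times}^{\G}\Sym^r k^2}{T-\lambda}
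\otimes(\chi\circ\det).
\]
Thus $\rho(r,\chi)$ is the unique representation with determinant
$\omega^{r+1}\chi^2$ whose restriction to $\inert$ is
$\chi\omega_2^{r+1}\oplus\chi\omega_2^{p(r+1)}$. The Hecke operator $T$ is
recalled in \S\ref{repg}. Finally, $[n]$ is the representative of $n$ modulo
$p-1$ in $\{0,\dots,p-2\}$.

\begin{theoA}[Berger]
Let $V$ be an irreducible trianguline representation of dimension $2$. Then
$\Pibar(V)$ has finite length, and for all $r$, $\chi$ and $\lambda\neq0$,
\begin{align*}
\Vbar\simeq\rho(r,\chi)&\iff\Pibar(V)\simeq\pi(r,0,\chi),\\
\Vbar\simeq(\mu_\lambda\omega^{r+1}\oplus\mu_{\lambda^{-1}})\otimes\chi
&\iff\Pibar(V)\sim\pi(r,\lambda,\chi)\oplus
\pi([p-3-r],\lambda^{-1},\omega^{r+1}\chi).
\end{align*}
\end{theoA}

We start from the same two results as \cite{Be1}: the classification of the
irreducible representations of $\G$ in characteristic $p$, and the description
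in characteristic $0$ of $\Pi(V)|_{\B}$ by the $(\phi,\Gamma)$-module of $V$.
The main difficulty is to match supersingular representations with Galois
representations. In \cite{Be1} this rests on Breuil's computation of
$\Pibar(V)$ for crystalline $V$ of small weight, that is, on known cases of the
conjecture. Berger later gave a direct argument \cite{Be2}, through presentations
of representations of $\B$ and a detailed study of functions on the tree. A third
route is to construct Colmez's functor from representations of $\G$ to
$(\phi,\Gamma)$-modules, prove its finiteness and exactness, and evaluate it on
irreducible objects \cite{Co3}; this was simplified by Emerton \cite{Em}. That
functor kills characters, so their multiplicities need a further argument.

Our argument runs as follows. Up to semisimplification, $\Pibar(V)|_{\B}$ is the
quotient of a valued vector space by its elements of positive valuation. The
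equation $T=0$ provides a vector $u$ of $\pi(r,0,\chi)$ such that
\[ u=f(X)\,\phi^2u,\qquad \val f=(p-1)(r+1). \]
Since $\phi$ multiplies valuations by $p$, such a vector must have valuation
$-(r+1)/(p+1)$. Its leading coefficient is then a vector of $\Vbar$ on which
inertia acts by $\chi\omega_2^{r+1}$ or its conjugate, and this identifies
$\Vbar$.

The point is that we only need the relation to hold. We do not need a
presentation of $\pi(r,0,\chi)|_{\B}$, nor the $(\phi,\Gamma)$-module of
$\rho(r,\chi)$, nor Colmez's functor, nor any known case of the conjecture. We
also dispense with three tools of \cite{Be1}: the exactness of
$\varprojlim_\psi\Ds$, the classification of $\psi$-stable submodules, and the
reconstruction of maps of $(\phi,\Gamma)$-modules from $\B$-equivariant maps.

Several ideas are borrowed. Restricting to $\B$, and the treatment of reducible
$\Vbar$, come from \cite{Be1}. The valued model and the duality of
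Proposition~\ref{dual} are due to Colmez \cite{Co1}, and
Proposition~\ref{irred} is a dual form of irreducibility results in
\cite{Be1,Co1}; we prove both from scratch. Relations of the above shape occur in
\cite{Be2,Em}, and the element $X^{1/(p+1)}$ is used in \cite{Be2} to compute
$(\phi,\Gamma)$-modules.

Chapter~\ref{back} states everything that we quote. Chapter~\ref{borel} studies
the valued model in characteristic $p$. Chapter~\ref{main} relates it to
$\Pi(V)$ and proves Theorem~A.

\section{Background}\label{back}

This chapter fixes conventions and collects the results taken from the
literature.

\subsection{Valuations on $(\phi,\Gamma)$-modules}\label{pg}

Let $\hal=\ker\eps$ and $\Gamma=\gal/\hal$, and let $\gamma_a\in\Gamma$ be the
element with $\eps(\gamma_a)=a$. Let $\et$ be the tilt of $\mathbf{C}_p$. It is
an algebraically closed valued field of characteristic $p$ with residue field
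$\Fpbar$, and $\gal$ acts on it by isometries. We put
$X=(1,\zeta_p,\zeta_{p^2},\dots)-1$ and normalize the valuation by $\val X=1$. We
have $g(1+X)=(1+X)^{\eps(g)}$.

Fix $Y\in\et$ with $Y^{p+1}=X$. For $g\in\inert$, let $\theta(g)\in\Fpbar^\times$
be the residue class of $g(Y)/Y$. The untilt of $Y$ has $p$-adic valuation
$p/(p^2-1)$, so $\theta$ is one of the two fundamental characters of level $2$.

Let $\mathbf{E}$ be the separable closure of $\Fp(\!(X)\!)$ in $\et$. By
Fontaine \cite{Fo}, the functor
$W\mapsto\D(W)=(\mathbf{E}\otimes_{\Fp}W)^{\hal}$ is an equivalence of tensor
categories from $k$-representations of $\gal$ to \'etale
$(\phi,\Gamma)$-modules over $k(\!(X)\!)$, and it preserves dimensions. Here
$\phi$ is the $p$-th power map on the first factor. Put
\[ \Dt(W)=\bigcup_{n\geq0}\phi^{-n}\D(W)\subset\et\otimes_{\Fp}W. \]
This is a vector space over the field $\bigcup_nk(\!(X^{1/p^n})\!)$.

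For $z\in\et\otimes_{\Fp}W$, let $\val z$ be the least valuation of its
coordinates in an $\Fp$-basis of $W$; it does not depend on the basis. For $f$ in
the above field and $g\in\gal$,
\[ \val(fz)=\val f+\val z,\qquad \val(\phi z)=p\val z,\qquad \val(gz)=\val z. \]
An element of valuation $0$ has a nonzero reduction in $\Fpbar\otimes_{\Fp}W$.
The subscripts $\geq0$ and $>0$ refer to $\val$. Since $\val$ defines a norm on
$\D(W)$, both $\D(W)_{\geq0}$ and $\D(W)_{>0}$ are $k[\![X]\!]$-lattices.

If $W$ is a character $\eta$, choose a unit $e_\eta\in\Fpbar\otimes_{\Fp}k$ with
$\phi(e_\eta)=\eta(p)e_\eta$. It is a basis of $\D(\eta)$, of valuation $0$, and
$\gamma_a(e_\eta)=\eta(a)e_\eta$.

Now let $V^0$ be a stable $\OO$-lattice in an $L$-representation $V$. Fontaine's
module $\D(V^0)$ is free over the $p$-adic completion of $\OO(\!(X)\!)$, and
$\D(V^0)/\varpi=\D(V^0/\varpi)$. We give it the weak topology. The operator
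$\psi$ sends $\sum_{i=0}^{p-1}(1+X)^i\phi(y_i)$ to $y_0$. Colmez's module
$\Ds(V^0)$ is the compact $\OO[\![X]\!]$-submodule of $\D(V^0)$ characterized by
the following properties (\cite[\S II.4]{Co1}, see also \cite[\S2.3]{BB}):
\begin{enumerate}
\item[(a)] its image modulo $\varpi$ is a lattice, and $\psi(\Ds(V^0))=\Ds(V^0)$;
\item[(b)] if $C\subset\D(V^0)$ is bounded and $j\geq1$, then
$\psi^n(C)\subset\Ds(V^0)+p^j\D(V^0)$ for $n\gg0$.
\end{enumerate}
Let $P(V^0)=\varprojlim_\psi\Ds(V^0)$. By (b), this compact module consists of
\emph{all} bounded sequences $(y_n)_{n\geq0}$ in $\D(V^0)$ with
$\psi(y_{n+1})=y_n$.

\subsection{Representations of $\mathrm{GL}_2(\Qp)$}\label{repg}

We realize $\Sym^rk^2$ as the homogeneous polynomials of degree $r$ in $x,y$.
A matrix $\smat abcd\in\mathrm{GL}_2(\Zp)$ sends $F(x,y)$ to $F(ax+cy,bx+dy)$,
and the scalar $p$ acts trivially. We view $\Sym^rk^2$ inside its compact
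induction, which it generates. The operator $T$ is the $\G$-endomorphism given by
\begin{equation}\label{hecke}
TF=\smat100p\cdot F(0,y)+\sum_{i=0}^{p-1}\smat pi01\cdot F(x,-ix).
\end{equation}
See \cite{Br2}, or \cite[\S4]{BG}. These use Teichm\"uller representatives in
place of the integers $i$, which changes nothing because $\smat1{\Zp}01$ fixes
$x^r$. We write $\Ind$ for unnormalized smooth induction.

\begin{theo}[Barthel--Livn\'e \cite{BL}, Breuil \cite{Br1}]\label{classif}
Over $\Fpbar$, the smooth irreducible representations of $\G$ with a central
character are:
\begin{enumerate}
\item the characters $\chi\circ\det$ and the quotients
$\Ind(\chi\otimes\chi)/(\chi\circ\det)$;
\item the $\Ind(\chi_1\otimes\chi_2)$ with $\chi_1\neq\chi_2$;
\item the supersingular representations $\pi(r,0,\chi)$.
\end{enumerate}
We have $\pi(r,0,\chi)\simeq\pi(r',0,\chi')$ if and only if
$\rho(r,\chi)\simeq\rho(r',\chi')$. For $\lambda\neq0$, we have
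$\pi(r,\lambda,\chi)\sim\Ind(\chi\mu_{\lambda^{-1}}\otimes\chi\mu_\lambda\omega^r)$.
\end{theo}

Let $V$ have dimension $2$ and put $\delta_V=\eps^{-1}\det V$. The group $\B$
acts on $P(V^0)$: its centre acts by $\delta_V^{-1}$, and for $j\in\ZZ$,
$a\in\Zp^\times$, $b\in\Qp$ and $n\gg0$,
\begin{equation}\label{action}
\left(\smat100{p^ja}y\right)_n=\gamma_a^{-1}(y_{n-j}),\qquad
\left(\smat1b01y\right)_n=(1+X)^{p^nb}y_n.
\end{equation}
The next statement, in characteristic $0$, is all that we use about $\Pi(V)$.

\begin{theo}[Colmez, Berger--Breuil]\label{input}
Let $V$ be irreducible and trianguline of dimension $2$, and let $V^0$ be any
stable lattice. Then $\Pi(V)$ is a unitary Banach representation of $\G$, and
there is a $\B$-equivariant topological isomorphism
\[ \Pi(V)\simeq\Hom^{\mathrm{cont}}_{\OO}(P(V^0),L). \]
\end{theo}

This is usually written $\Pi(V)^*\simeq(\varprojlim_\psi\D(V))^{\mathrm b}$, which
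is equivalent by the duality of \cite{ST}; our normalization is that of
\cite{Be1}. It is proved in \cite{BB,Co2}, except when $V$ becomes crystalline
over an abelian extension with non-semisimple Frobenius. That case is covered by
Colmez's general construction of $\Pi(V)$, for which the statement holds whenever
$V$ is absolutely irreducible (\cite[Ch.~II]{Co3}, \cite[Ch.~III]{CD}; see
\cite{Pa} for the comparison with Breuil's completion).

\section{Valuations and representations of $\mathrm{B}(\Qp)$}\label{borel}

In this chapter we attach representations of $\B$ to Galois representations in
characteristic $p$, and compare them with representations of $\G$. Fix a smooth
character $\delta:\Qp^\times\to k^\times$.

\subsection{The representations $M(W)$ and $S(W)$}

Let $W$ be a $k$-representation of $\gal$. We make $\B$ act on $\Dt(W)$ with
central character $\delta$ and
\[ \smat{p^ja}b01z=(1+X)^b\phi^j\gamma_a(z)
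\qquad(j\in\ZZ,\ a\in\Zp^\times,\ b\in\Qp). \]
Accordingly, in any representation of $\B$ over $k$ we write
\[ X=\smat1101-1,\qquad\phi=\smat p001,\qquad\gamma_a=\smat a001, \]
so that $\phi X=X^p\phi$. The action on $\Dt(W)$ preserves the sign of the
valuation, and we obtain two representations of $\B$:
\[ M(W)=\Dt(W)/\Dt(W)_{>0},\qquad S(W)=\Dt(W)/\Dt(W)_{\geq0}. \]
They are infinite-dimensional if $W\neq0$.

\begin{prop}\label{irred}
If $W$ is irreducible, then so is $S(W)$.
\end{prop}

\begin{proof}
Let $\widetilde N$ be a $\B$-stable subspace of $\Dt(W)$ strictly containing
$\Dt(W)_{\geq0}$, and let $N=\widetilde N\cap\D(W)$. Then $N$ is an open, hence
closed, $k[\![X]\!]$-submodule of $\D(W)$, stable under $\phi$ and $\Gamma$.
Applying powers of $\phi$ to an element of $\widetilde N$ of negative valuation
shows that $\val$ is not bounded below on $N$. The decreasing compact sets
$\{z\in X^jN:0\leq\val z<1\}$, for $j\geq0$, are therefore nonempty, and so
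$D'=\bigcap_jX^jN$ is nonzero.

Now $D'$ is a $k(\!(X)\!)$-subspace stable under $\phi$ and $\Gamma$. It is
\'etale, because the linearization of $\phi$ stays injective on it. Fontaine's
equivalence gives $D'=\D(W)$. Hence $\widetilde N$ contains every
$\phi^{-n}\D(W)$.
\end{proof}

\begin{lemm}\label{zero}
If $W$ is absolutely irreducible of dimension $\geq2$, then $\Dt(W)$ has no
element of valuation $0$, so that $M(W)=S(W)$. If $\eta$ is a character, there is
an exact sequence
\[ 0\to\eta\otimes\delta\eta^{-1}\to M(\eta)\to S(\eta)\to0. \]
\end{lemm}

\begin{proof}
Reducing an element of valuation $0$ shows that $W^{\hal\cap\inert}\neq0$. The
subgroup $\hal\cap\inert$ is normal in $\gal$ with abelian quotient, so an
absolutely irreducible $W$ with this property has dimension $1$. For a character,
the kernel of $M(\eta)\to S(\eta)$ is spanned by $e_\eta$, on which $\smat ab0d$
acts by $\delta(d)\eta(a/d)$.
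\end{proof}

The following observation is our means of recognizing $W$ from $S(W)$.

\begin{lemm}\label{slope}
Let $v\in S(W)$ be nonzero and satisfy $v=f\phi^mv$, with $f\in k[X]$ and
$m\geq1$. Then every lift $z\in\Dt(W)$ of $v$ has valuation $-\val f/(p^m-1)$.
\end{lemm}

\begin{proof}
We have $\val z<0\leq\val(z-f\phi^mz)$, so $\val z=\val f+p^m\val z$.
\end{proof}

\subsection{Parabolic inductions}

We first deal with Galois representations of dimension $1$.

\begin{prop}\label{induced}
If $\chi_1\chi_2=\delta$, there is an exact sequence of representations of $\B$
\[ 0\to S(\omega\chi_2)\to\Ind(\chi_1\otimes\chi_2)\to\chi_1\otimes\chi_2\to0. \]
\end{prop}

\begin{proof}
The surjection is evaluation at $1$. By the Bruhat decomposition, restriction to
the matrices $\smat01{-1}t$ identifies its kernel with the space of locally
constant, compactly supported functions $h:\Qp\to k$. There $\smat ab01$ acts by
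$h(t)\mapsto\chi_2(a)h((t-b)/a)$. With $e=e_{\omega\chi_2}$, we map this space to
$S(\omega\chi_2)$ by
\[ \mathbf 1_{c+p^n\Zp}\longmapsto(1+X)^cX^{-p^n}e\qquad(c\in\Qp,\ n\in\ZZ). \]
This is well defined: the class on the right depends only on $c$ modulo $p^n$,
and $\sum_{i=0}^{p-1}(1+X)^{ip^n}=X^{p^{n+1}-p^n}$. It is bijective, because for
each $n\geq0$ the $(1+X)^c$ with $c\in p^{-n}\Zp/p^n\Zp$ form a basis of
$k[\![X^{1/p^n}]\!]/X^{p^n}$. It visibly commutes with the centre, with
unipotent matrices and with $\phi$. It commutes with $\gamma_a$ because
$\gamma_a(X^{-p^n})-\omega(a)^{-1}X^{-p^n}$ has valuation $\geq0$.
\end{proof}

\begin{prop}\label{distinct}
If $W$ is absolutely irreducible and $S(W)\simeq S(\eta)$ for a character $\eta$,
then $W\simeq\eta$.
\end{prop}

\begin{proof}
The class of $X^{-1}e_\eta$ gives a nonzero $v\in S(W)$ with
\[ X^{p-1}\phi v=\eta(p)v,\qquad\gamma_av=\omega(a)^{-1}\eta(a)v. \]
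By Lemma~\ref{slope}, a lift $z$ of $v$ has valuation $-1$. Since $\val(Xz)=0$,
Lemma~\ref{zero} shows that $W$ is a character $\eta'$. The leading term of $z$
is then a nonzero multiple of $X^{-1}e_{\eta'}$. Comparing leading terms in the
two equations gives $\eta'(p)=\eta(p)$ and $\eta'(a)=\eta(a)$.
\end{proof}

\subsection{Supersingular representations}

We extract one relation from the Hecke operator, and then take its leading term.

\begin{lemm}\label{vector}
There are a nonzero $u\in\pi(r,0,\chi)$ and $f\in k[X]$ such that
\begin{equation}\label{rel}
u=f\phi^2u,\qquad\val f=(p-1)(r+1),\qquad
\gamma_au=\chi(a)u\quad(a\in\Zp^\times).
\end{equation}
\end{lemm}

\begin{proof}
Twisting multiplies $\phi$ by $\chi(p)$ and $\gamma_a$ by $\chi(a)$, so we may
take $\chi=1$. Let $u$ be the image of $\smat100p\cdot y^r$. It is fixed by the
$\gamma_a$, and it is nonzero because it generates $\pi(r,0,1)$. We have
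$\phi u=y^r$ and $X^ry^r=r!\,x^r$, whence $r!\,\phi x^r=X^{pr}\phi^2u$. By
\eqref{hecke}, the equation $Ty^r=0$ reads
\[ u+\frac{(-1)^r}{r!}\Bigl(\sum_{i=0}^{p-1}i^r(1+X)^i\Bigr)X^{pr}\phi^2u=0, \]
where $0^0=1$. The sum is obtained by applying $(1+X)\frac{d}{dX}$ exactly $r$
times to $\sum_i(1+X)^i=X^{p-1}$. Its valuation is therefore $p-1-r$, and
$p-1-r+pr=(p-1)(r+1)$.
\end{proof}

\begin{prop}\label{leading}
If $S(W)$ contains a nonzero vector satisfying \eqref{rel}, then $W|_{\inert}$
contains the two distinct characters $\chi\omega_2^{r+1}$ and
$\chi\omega_2^{p(r+1)}$.
\end{prop}

\begin{proof}
Let $z\in\Dt(W)$ lift the vector. By Lemma~\ref{slope}, $\val z=-(r+1)/(p+1)$.
Thus $Y^{r+1}z$ has valuation $0$; let $w\in\Fpbar\otimes_{\Fp}W$ be its
reduction. For $g\in\inert$, the element
$gz-\chi(g)z=\gamma_{\eps(g)}z-\chi(\eps(g))z$ has valuation $\geq0$. Multiplying
by $g(Y)^{r+1}$, which has positive valuation, and reducing, we get
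\[ gw=\bigl(\theta(g)^{r+1}\otimes\chi(g)\bigr)w. \]
Now $\Fpbar\otimes_{\Fp}W$ is the sum of the $\Fpbar\otimes_{k,\sigma}W$ over the
embeddings $\sigma:k\to\Fpbar$, and $w$ has a nonzero component in one of them.
So $W|_{\inert}$ contains $\chi\cdot(\sigma^{-1}\circ\theta)^{r+1}$, which is one
of the two characters in the statement. Conjugating by a Frobenius element gives
the other. They are distinct because $0<(p-1)(r+1)<p^2-1$.
\end{proof}

\section{Compatibility of the two correspondences}\label{main}

We now reduce Theorem~\ref{input} modulo $\varpi$ and apply the results of
Chapter~\ref{borel}. From here on, $\delta=\omega^{-1}\det\Vbar$. This is the
central character of $\Pibar(V)$.

\subsection{The reduction of $\Pi(V)$ as a representation of $\mathrm{B}(\Qp)$}

A residue pairing turns $\psi$ into $\phi$, and turns the defining properties of
$\Ds$ into the condition $\val>0$.

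\begin{prop}\label{dual}
Let $V^0$ be a stable lattice in $V$ and let $W=V^0/\varpi V^0$. Then $\Pi(V)$
has a $\B$-stable lattice $\Theta$ with $\Theta/\varpi\Theta\simeq M(W)$.
\end{prop}

\begin{proof}
Write $P=P(V^0)$ and $D=\D(W)$, and let $\Lambda\subset D$ be the image of
$\Ds(V^0)$. The map $P\to\varprojlim_\psi\Lambda$ is onto by compactness. Its
kernel is $\varpi P$, since a bounded sequence in $\varpi\D(V^0)$ stays bounded
after division by $\varpi$. Take $\Theta=\Hom^{\mathrm{cont}}_{\OO}(P,\OO)$. As $P$
is profinite and torsion-free, it is a product of copies of $\OO$. Hence
$\Theta/\varpi\Theta$ is the continuous $k$-linear dual of
$P/\varpi P=\varprojlim_\psi\Lambda$, and we must compute this dual.

For $f\in k(\!(X)\!)$, let $\res(f)$ be the residue of $f\,dX/(1+X)$. Invariance
of residues under change of variable and under the Cartier operator gives
$\res(\gamma_af)=\omega(a)^{-1}\res(f)$ and $\res(\psi f)=\res(f)$. The line
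$\bigwedge^2D=\D(\omega\delta)$ has basis $e=e_{\omega\delta}$. For $y,z\in D$,
put
\[ \{y,z\}=\res(f),\qquad\text{where }\gamma_{-1}(y)\wedge z=fe. \]
This pairing identifies $D$ with its continuous dual. In particular, taking
orthogonals is an inclusion-reversing bijection on lattices. For
$a\in\Zp^\times$ and $b\in\Zp$,
\begin{equation}\label{pair}
\begin{gathered}
\{(1+X)^by,(1+X)^bz\}=\{y,z\},\qquad
\{\gamma_ay,\gamma_az\}=\delta(a)\{y,z\},\\
\{y,\phi z\}=\delta(p)\{\psi y,z\}.
\end{gathered}
\end{equation}
The last formula follows from $\psi(y\wedge\phi z)=\psi(y)\wedge z$ and
$\psi(fe)=\delta(p)^{-1}\psi(f)e$.

We claim that $\Lambda^\perp=D_{>0}$. If $\val z>0$, then $\phi^nz\to0$, so
$\phi^nz$ is orthogonal to $\Lambda$ for large $n$. Then $z$ is orthogonal to
$\psi^n\Lambda$, which equals $\Lambda$ by property (a) of \S\ref{pg}.
Conversely, let $z\in\Lambda^\perp$, and let $C$ be the lattice with
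$C^\perp=D_{>0}$. Property (b), applied to a bounded lift of $C$, gives
$\psi^nC\subset\Lambda$ for large $n$. Then $\phi^nz\in C^\perp$, so $\val z>0$.

The dual of $\Lambda$ is thus $D/D_{>0}$, and the transpose of $\psi$ is
$\delta(p)^{-1}\phi$. Passing to the limit, the formula
\[ \langle(y_n),z\rangle=\delta(p)^{-n}\{y_n,\phi^nz\}\qquad(n\gg0) \]
identifies the dual of $\varprojlim_\psi\Lambda$ with $\Dt(W)/\Dt(W)_{>0}=M(W)$.
This pairing is invariant under the centre. By \eqref{pair} it is also invariant
under the two matrices of \eqref{action}, which act on $z$ by
$\delta(p^ja)\phi^{-j}\gamma_a^{-1}$ and by $(1+X)^b$.
\end{proof}

Theorem~\ref{input} is preserved by finite extension of $L$, and the isomorphisms
of semisimple representations in Theorem~A can be tested after such an extension.
We may therefore enlarge $L$ freely. We first make the constituents of $\Vbar$
absolutely irreducible. We then arrange that $V^0/\varpi V^0=\Vbar$, by a
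standard device: if $t_1,t_2$ is a basis of $V^0$ and $t_1$ spans a stable line
modulo $\varpi$, then over $L(\sqrt\varpi)$ the vectors $t_1,\sqrt\varpi\,t_2$
span a stable lattice with split reduction.

\begin{coro}\label{const}
The restriction of $\Pibar(V)$ to $\B$ has finite length.
\begin{enumerate}
\item If $\Vbar$ is irreducible, it is the irreducible representation $S(\Vbar)$.
\item If $\Vbar=\eta_1\oplus\eta_2$, its constituents, with multiplicity, are
\[ S(\eta_1),\quad S(\eta_2),\quad\eta_1\otimes\eta_2\omega^{-1},\quad
\eta_2\otimes\eta_1\omega^{-1}. \]
\end{enumerate}
\end{coro}

\begin{proof}
By Proposition~\ref{irred} and Lemma~\ref{zero}, these are the constituents of
$M(\Vbar)=\Theta/\varpi\Theta$. We pass to a $\G$-stable lattice $\Pi^0$ by the
Brauer--Nesbitt argument. The $\B$-stable lattices
$\Theta_j=\Pi^0+\varpi^j\Theta$ equal $\varpi^j\Theta$ for $j\ll0$ and $\Pi^0$
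for $j\gg0$. The reductions of $\Theta_j$ and $\Theta_{j+1}$ are both extensions
of $\Theta_j/\Theta_{j+1}$ and $\Theta_{j+1}/\varpi\Theta_j$, in opposite orders.
So all the reductions have the same constituents.
\end{proof}

\subsection{Proof of Theorem A}

By Corollary~\ref{const}, the length of $\Pibar(V)$ is at most $4$, however much
we enlarge $L$. We may thus assume that its constituents are absolutely
irreducible and appear in the list of Theorem~\ref{classif}, with parameters in
$k$.

\begin{prop}\label{super}
If $\pi(r,0,\chi)$ is a constituent of $\Pibar(V)$, then
$\Vbar\simeq\rho(r,\chi)$.
\end{prop}

\begin{proof}
Take a composition series of $\pi(r,0,\chi)|_{\B}$ and its smallest term
containing the vector $u$ of Lemma~\ref{vector}. This yields a $\B$-constituent
of $\Pibar(V)$ with a nonzero vector satisfying \eqref{rel}. That constituent is
not a character, because $X$ kills characters and divides $f$. By
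Corollary~\ref{const}, it is $S(W)$ for a constituent $W$ of $\Vbar$.
Proposition~\ref{leading} now gives
$\Vbar|_{\inert}\simeq\chi\omega_2^{r+1}\oplus\chi\omega_2^{p(r+1)}$. Comparing
central characters gives $\delta=\omega^r\chi^2$, so
$\det\Vbar=\omega^{r+1}\chi^2$.
\end{proof}

\begin{proof}[The first equivalence]
The implication from right to left is Proposition~\ref{super}. Suppose that
$\Vbar\simeq\rho(r,\chi)$. Then $\Pibar(V)|_{\B}=S(\Vbar)$ is irreducible. It is
neither a character nor, by Proposition~\ref{distinct}, of the form $S(\eta)$.
By Proposition~\ref{induced}, $\Pibar(V)$ is therefore not a subquotient of a
parabolic induction, so it is some $\pi(r',0,\chi')$. Proposition~\ref{super}
gives $\rho(r',\chi')\simeq\rho(r,\chi)$, and hence
$\pi(r',0,\chi')\simeq\pi(r,0,\chi)$.
\end{proof}

\begin{proof}[The second equivalence]
Put $\eta_1=\chi\mu_{\lambda^{-1}}$ and $\eta_2=\chi\mu_\lambda\omega^{r+1}$. By
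the last assertion of Theorem~\ref{classif}, we must show that
$\Vbar\simeq\eta_1\oplus\eta_2$ if and only if $\Pibar(V)\sim J$, where
\[ J=\Ind(\eta_1\otimes\eta_2\omega^{-1})\oplus
\Ind(\eta_2\otimes\eta_1\omega^{-1}). \]
Either hypothesis implies that $\delta=\eta_1\eta_2\omega^{-1}$. By
Proposition~\ref{induced}, the $\B$-constituents of $J$ are then the four listed
in Corollary~\ref{const}(2).

Suppose that $\Vbar\simeq\eta_1\oplus\eta_2$. By Proposition~\ref{super},
$\Pibar(V)$ has no supersingular constituent. In the Grothendieck group of
representations of $\G$ of finite length, we can thus write
\[ [\Pibar(V)]-[J]=\sum_\xi m_\xi\,[\Ind(\delta\xi^{-1}\otimes\xi)]
+\sum_\xi n_\xi\,[\xi\circ\det], \]
with finitely many nonzero integers $m_\xi$, $n_\xi$. The left side vanishes on
restriction to $\B$. On the right, $S(\omega\xi)$ has multiplicity $m_\xi$, by
Propositions~\ref{induced} and~\ref{distinct}. So all the $m_\xi$ vanish. The
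character $\xi\otimes\xi$ then has multiplicity $n_\xi$, so all the $n_\xi$
vanish, and $\Pibar(V)\sim J$.

Suppose conversely that $\Pibar(V)\sim J$. By Corollary~\ref{const}, $\Vbar$ is
reducible, and its two characters are the restrictions to $\smat*001$ of the
one-dimensional $\B$-constituents of $\Pibar(V)$. For $J$, these restrictions are
$\eta_1$ and $\eta_2$.
\end{proof}

\begin{rema}
That $V$ is trianguline was used only through Theorem~\ref{input}. The proof
therefore applies unchanged to Colmez's $\Pi(V)$ for every absolutely irreducible
$V$ of dimension $2$.
\end{rema}

\end{document}
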